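\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{observation}[thm]{Observation}
\theoremstyle{remark}
\newtheorem*{Claim}{Claim}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newenvironment{subproof}{\begin{proof}[Proof of claim]\renewcommand{\qedsymbol}{$\triangle$}}{\end{proof}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}

\begin{document}

\title[Explicit unbounded wandering domains]{Explicit examples of unbounded fast escaping wandering domains}
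\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Evdoridou, Gl\"ucksam and Pardo-Sim\'on used H\"ormander's solution of the $\bar\partial$-equation to construct an entire function with an orbit of unbounded fast escaping wandering domains. We give a short proof of their theorem by writing down such a function as a series of error functions. No approximation theorem is needed, and the same series realises all three types of convergence to the boundary. A second elementary construction gives, for every $\rho\ge 1/2$, an entire function of order $\rho$ with an unbounded fast escaping wandering domain. This recovers their result for $1/2<\rho\le1$ and adds the endpoint $\rho=1/2$, the threshold in a conjecture of Baker.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Fatou set} $F(f)$ of a transcendental entire function $f$ is the largest open set on which the iterates $f^n$ form a normal family. Its connected components are the \emph{Fatou components}. Each of them, say $U_1$, determines an \emph{orbit} $(U_k)_{k\ge1}$ of Fatou components through the condition $f(U_k)\subset U_{k+1}$. When the $U_k$ are all different, they are called \emph{wandering domains}. Rational maps have none, by Sullivan's theorem \cite{Sul85}, but entire functions can have them, as Baker \cite{Bak76} had shown earlier.

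We are concerned with wandering domains in the \emph{fast escaping set} of Bergweiler and Hinkkanen \cite{BH99}. Write $M_f(r):=\max_{|z|=r}|f(z)|$, and take any $R>0$ such that $M_f(r)>r$ whenever $r\ge R$. The set in question is
\[
A(f):=\{z\colon \text{for some }\ell\in\N,\ |f^{n+\ell}(z)|\ge M_f^n(R)\text{ for all }n\in\N\},
\]
and it does not depend on $R$; see \cite{RS12}. A Fatou component that meets $A(f)$ is contained in $A(f)$ \cite[Theorem~1.2]{RS12} and is a wandering domain \cite[Lemma~4]{BH99}. Such a component is called \emph{fast escaping}.

The first simply connected examples, due to Bergweiler \cite{Ber11} and Sixsmith \cite{Six12}, are bounded. Rippon and Stallard \cite[Question~1]{RS12} asked whether unbounded ones exist, and Evdoridou, Gl\"ucksam and Pardo-Sim\'on settled the question as follows.

\begin{thm}[{\cite[Theorem~1.1]{EGP23}}]\label{thm:main}
There is a transcendental entire function with an orbit $(U_k)$ of wandering domains in which every $U_k$ is unbounded and fast escaping.
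\end{thm}

The proof in \cite{EGP23} glues model maps on strips with a cut-off function, and then removes the error using H\"ormander's theorem and a specially built subharmonic weight. Unbounded wandering domains have also been obtained from Arakelyan's theorem, by Mart\'i-Pete, Rempe and Waterman \cite{MRW25} and by U\v{c}akar \cite{Uca26}. We show that a formula is enough. Let
\begin{equation}\label{eq:data}
a_1:=16,\qquad a_{k+1}:=2^{2^{a_k}},\qquad G(w):=\frac1{\sqrt\pi}\int_0^\infty e^{-(w+t)^2}\,dt,
\end{equation}
so that $2G$ is the complementary error function. Then Theorem~\ref{thm:main} holds for
\[
f(z)=\sum_{k=1}^\infty\bigl((1+i)a_{k+1}+1\bigr)\,G\Bigl(a_{k+1}\bigl(1+e^{\pi(z/a_k-1)}\bigr)\Bigr).
\]
Besides the basic properties of normal families and the maximum principle, the proof uses only a one-line bound for $G$.

Benini, Evdoridou, Fagella, Rippon and Stallard \cite{BEFRS22} divided simply connected wandering domains into three types, according to whether orbits approach the boundary; we recall the definition in Theorem~\ref{thm:types}. Moving the coefficients of our series by less than $1$ produces all three.

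\begin{thm}[{\cite[Theorem~1.2]{EGP23}}]\label{thm:three}
The wandering domains in Theorem~\ref{thm:main} can be chosen simply connected and of any prescribed type with respect to convergence to the boundary.
\end{thm}

Our last result concerns the \emph{order} $\rho(f):=\limsup_{r\to\infty}\log\log M_f(r)/\log r$. Baker \cite{Bak81} conjectured that all Fatou components are bounded if $f$ has order less than $1/2$, or order $1/2$ and minimal type. He also gave a function of order $1/2$ and finite type with an unbounded invariant component. Unbounded wandering domains for every order in $(1/2,1]$ were found in \cite[Theorem~1.4]{EGP23}, again with H\"ormander's theorem; see \cite{GP25} for later work on functions of small order. We obtain these orders, and the endpoint, from $\cosh\sqrt z$ and a family of polynomials.

\begin{thm}\label{thm:order}
For every $\rho\in[1/2,\infty)$ there is an entire function $f$ of order $\rho$, with $\log M_f(r)=O(r^\rho)$, for which the negative real axis lies in a fast escaping wandering domain.
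\end{thm}

Thus minimal type cannot be relaxed to finite type in Baker's conjecture, even if only wandering domains are considered. We have not found the case $\rho=1/2$ in the literature. As in \cite{EGP23}, we do not determine whether the later components in the orbit are unbounded in Theorem~\ref{thm:order}.

\begin{remark}
The dynamical picture behind both constructions is that of \cite{EGP23}: rapidly receding sets on which $f$ is nearly constant, separated in Section~\ref{sec:orbits} by points with bounded orbits. Locating the boundary of a wandering domain by means of such points is also a feature of \cite{MRW25}. Building an entire function by successive corrections, as in Section~\ref{sec:order}, is in the tradition of Eremenko and Lyubich \cite{EL87}. The error function and the Bernstein polynomials are classical substitutes for a step function. Our contribution is to arrange them so that no existence theorem is required.
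\end{remark}

\subsection*{Notation}
We write $B(z,r)$ and $\overline B(z,r)$ for the open and closed disks with centre $z$ and radius $r$, and $\dist$ for Euclidean distance. The proof of a claim inside a longer proof ends with $\triangle$.

\section{An explicit orbit of unbounded wandering domains}\label{sec:orbits}

Theorems~\ref{thm:main} and~\ref{thm:three} both come from the next theorem, which lists the mapping properties of our series. Throughout this section $a_k$ and $G$ are as in \eqref{eq:data}, and $a_0:=0$.

\begin{thm}\label{thm:series}
For $k\ge1$, choose any $s_k\in[1/k,1]$ and put
\[
p_k:=(1+i)a_k,\qquad b_k:=p_k+s_k,\qquad V_k:=\{p_k+x+iy\colon x>s_k/2,\ |y|<s_k/4\}.
\]
Then the series
\[
f(z):=\sum_{k=1}^\infty b_{k+1}\,G\Bigl(a_{k+1}\bigl(1+e^{\pi(z/a_k-1)}\bigr)\Bigr)
\]
defines an entire function, and for every $k\ge1$:
\begin{enumerate}
\item\label{it:on} $|f(z)-b_{k+1}|\le e^{-a_k}$ for $z\in V_k$;
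\item\label{it:off} $|f(z)|<1$ if $|\Ima z|\le1$, or $\Ima z=2a_k$, or $z=p_k-s_k$;
\item\label{it:max} $M_f(a_k/4)\le a_{k+1}/4$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:orbit}
This function $f$ is transcendental and has an orbit $(U_k)_{k\ge1}$ of simply connected wandering domains, all contained in $A(f)$, such that
\begin{equation}\label{eq:location}
V_k\subset U_k\subset\{z\colon 2a_{k-1}<\Ima z<2a_k\}\setminus\{p_k-s_k\}.
\end{equation}
\end{cor}

\begin{proof}[Proof of Corollary~\ref{cor:orbit}, using Theorem~\ref{thm:series}]
Being non-constant and bounded on $\R$, the function $f$ is not a polynomial. Since $e^{-a_k}\le e^{-16k}<s_{k+1}/8$, property \eqref{it:on} gives
\begin{equation}\label{eq:into}
f(V_k)\subset B(b_{k+1},s_{k+1}/8)\subset V_{k+1}.
\end{equation}
So $f^n\to\infty$ uniformly on $V_k$. Hence $V_k$ lies in a Fatou component $U_k$, we have $f(U_k)\subset U_{k+1}$, and $f^n\to\infty$ throughout $U_k$ by normality. On the other hand, \eqref{it:off} shows that $f$ maps the unit disk into itself, so all the points listed in \eqref{it:off} have bounded orbits. The connected set $U_k$ avoids these points, and \eqref{eq:location} follows. In particular the $U_k$ are distinct, so they are wandering domains.

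If $\gamma\subset U_k$ is a Jordan curve, then $\Ima f^n>0$ on $\gamma$ for every $n$, and hence also inside $\gamma$. By Montel's theorem the inside of $\gamma$ lies in $F(f)$. Thus $U_k$ is simply connected.

Finally, take $N$ so large that $M_f(r)>r$ for $r\ge R:=a_N/4$. Property \eqref{it:max} gives $M_f^n(R)\le a_{n+N}/4$. For $z\in U_k$ we have $f^{n+N}(z)\in U_{k+n+N}$, so by \eqref{eq:location}
\[
|f^{n+N}(z)|>2a_{k+n+N-1}\ge M_f^n(R)\quad\text{for all }n.
\]
Therefore $U_k\subset A(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Corollary~\ref{cor:orbit} with $s_k=1$. Each $U_k$ contains the half-strip $V_k$, so it is unbounded.
\end{proof}

The types in Theorem~\ref{thm:three} are the three alternatives below.

\begin{thm}[{\cite[Theorem~C]{BEFRS22}}]\label{thm:types}
Let $(U_k)_{k\ge1}$ be an orbit of simply connected wandering domains of a transcendental entire function $f$, and put $d_k(z):=\dist(f^{k-1}(z),\partial U_k)$. Precisely one of the following statements is true for all $z\in U_1$ simultaneously:
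\begin{enumerate}[label=(\alph*)]
\item $\liminf_{k\to\infty}d_k(z)>0$;
\item $d_k(z)$ tends to $0$ along one subsequence and has positive lower limit along another, the subsequences being independent of $z$;
\item $d_k(z)\to0$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
The type can be read off from a single orbit. Let $f$ be as in Corollary~\ref{cor:orbit}. By \eqref{eq:into}, $f^{k-1}(b_1)\in B(b_k,s_k/8)$. By \eqref{eq:location}, $U_k$ contains $B(b_k,s_k/4)$ but not the point $b_k-2s_k$. Hence
\[
s_k/8\le d_k(b_1)\le 3s_k.
\]
We get (a) from $s_k=1$ and (c) from $s_k=1/k$. We get (b) by using the first value for even $k$ and the second for odd $k$.
\end{proof}

\begin{observation}
All these examples are \emph{contracting} in the sense of \cite[Theorem~A]{BEFRS22}, that is, the hyperbolic distance between any two orbits tends to $0$. Indeed, let $\varphi_k$ map $U_k$ conformally onto the unit disk, with $\varphi_k(b_k)=0$. By \eqref{it:on} and the Schwarz lemma, $|\varphi_{k+1}\circ f^k|\le4e^{-a_k}/s_{k+1}\to0$ on $V_1$. By Vitali's theorem, $\varphi_{k+1}\circ f^k\to0$ on all of $U_1$.
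\end{observation}

It remains to prove Theorem~\ref{thm:series}. The function $G$ acts as a switch: it is close to $0$ far out in a sector around the positive real axis, and close to $1$ far out in the opposite sector. The $k$-th term of the series is switched on in $V_k$. It is switched off in the strip $|\Ima z|\le a_k/4$, which contains all the earlier half-strips. It also has period $2ia_k$, and the later half-strips lie at heights that are multiples of $2a_k$, so it is switched off there too. Here is the one estimate that we need.

\begin{lemma}\label{lem:G}
The function $G$ is entire, $G(w)+G(-w)=1$, and
\[
|G(w)|\le\tfrac12e^{-\Rea(w^2)}\quad\text{if }\Rea w\ge0.
\]
In particular, $|G(w)|\le2e^{|w|^2}$ for all $w\in\C$.
\end{lemma}

\begin{proof}
The identity holds because $G(0)=1/2$ and $G'(w)=-e^{-w^2}/\sqrt\pi$ is even. For the bound, integrate $|e^{-(w+t)^2}|\le e^{-\Rea(w^2)}e^{-t^2}$ over $t\ge0$.
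\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:series}]
Write the $k$-th term as $g_k:=b_{k+1}G(a_{k+1}w_k)$, where
\[
w_k(z):=1+e^{\pi(z/a_k-1)}=1-e^{\pi(z-p_k)/a_k}.
\]
Note that $|b_{k+1}|\le2a_{k+1}$. If $X\ge a_k$, then $a_{k+1}e^{-a_{k+1}X}\le a_{k+1}e^{-8a_{k+1}}e^{-X}\le2^{-k}e^{-X}$. So Lemma~\ref{lem:G} shows that, at any point where $\Rea(w_k^2)\ge X/a_{k+1}$,
\begin{equation}\label{eq:switch}
|g_k|\le2^{-k}e^{-X}\ \text{ if }\Rea w_k>0,\qquad |g_k-b_{k+1}|\le2^{-k}e^{-X}\ \text{ if }\Rea w_k<0.
\end{equation}

\begin{Claim}
Let $E_k:=\{z\colon\dist(\Ima z,2a_k\Z)\le a_k/4\}$. Then
\begin{enumerate}[label=(\roman*)]
\item $|g_k(z)|\le2^{-k}e^{-\max\{a_k,\Rea z\}}$ for $z\in E_k$;
\item $|g_k(z)-b_{k+1}|\le2^{-k}e^{-a_k}$ for $z\in V_k$;
\item $|g_k(p_k-s_k)|\le2^{-k}e^{-a_k}$.
\end{enumerate}
\end{Claim}

\begin{subproof}
(i) Here $w_k=1+\xi$, where $\xi=e^{\pi(z/a_k-1)}$ has $|\arg\xi|\le\pi/4$. So $\Rea w_k>0$ and
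\[
\Rea(w_k^2)=1+2\Rea\xi+\Rea(\xi^2)\ge1+|\xi|\ge\max\{1,\Rea z/a_k\}.
\]
Apply \eqref{eq:switch} with $X=\max\{a_k,\Rea z\}$.

(ii) Put $u:=\pi(z-p_k)/a_k$. Then $|\arg u|\le\arctan\frac12$, $|\Ima u|\le\pi/64$, and $\Rea u\ge s_k/a_k\ge a_k^{-2}$. From
\[
-w_k=e^u-1=u\int_0^1e^{tu}\,dt
\]
we get $|\arg(-w_k)|\le\arctan\frac12+\frac\pi{64}<\frac\pi6$, and also $|w_k|\ge e^{\Rea u}-1\ge a_k^{-2}$. Hence $\Rea w_k<0$ and $\Rea(w_k^2)\ge\frac12a_k^{-4}\ge a_k/a_{k+1}$. Apply \eqref{eq:switch} with $X=a_k$.

(iii) Now $w_k=1-e^{-\pi s_k/a_k}\ge s_k/a_k\ge a_k^{-2}$, and \eqref{eq:switch} applies again with $X=a_k$.
\end{subproof}

For $j\ge k$ the disk $\overline B(0,a_k/4)$ lies in $E_j$, so $|g_j|\le2^{-j}$ there. Hence the series converges locally uniformly and $f$ is entire.

If $j<k$, then $a_k$ is a multiple of $2a_j$; if $j>k$, then $2a_k\le a_j/4$. It follows that the strip $|\Ima z-a_k|\le1$, which contains $V_k$ and $p_k-s_k$, lies in $E_j$ for every $j\ne k$. Likewise, the strip $|\Ima z|\le1$ and the line $\Ima z=2a_k$ lie in every $E_j$. Since $\Rea z>a_k$ on $V_k$, summing the bounds in the claim gives \eqref{it:on} and \eqref{it:off}.

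For \eqref{it:max}, let $|z|\le a_k/4$. The terms with $j\ge k$ contribute at most $1$. For $j<k$ we have $a_{j+1}\le a_k$ and $|w_j(z)|\le2e^{a_k/16}$. By the last assertion of Lemma~\ref{lem:G},
\[
|f(z)|\le1+4ka_k\exp\bigl(4a_k^2e^{a_k/8}\bigr)\le\tfrac14\,2^{2^{a_k}}=a_{k+1}/4,
\]
where the second inequality uses only $a_k\ge\max\{16,k\}$.
\end{proof}

\section{Unbounded wandering domains for every order at least $1/2$}\label{sec:order}

We now turn to Theorem~\ref{thm:order}. The function will send the negative real axis into a unit disk centred on the positive axis, and then move this disk rapidly to infinity.

\begin{thm}\label{thm:disks}
For every $\rho\in[1/2,\infty)$ there exist $K>0$, an increasing sequence $z_k\to\infty$ with $z_1\ge4$, and an entire function $f$ of order $\rho$, such that for all $k\ge1$:
\begin{enumerate}
\item\label{it:disks} $f((-\infty,0])\subset B(z_1,1)$ and $f(B(z_k,1))\subset B(z_{k+1},1)$;
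\item\label{it:growth} $|f(z)|\le z_1\exp\bigl(K(1+|z|^\rho)\bigr)$ for all $z\in\C$;
\item\label{it:roots} $M_f(\sqrt{z_k})\le\sqrt{z_{k+1}}$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:order}, using Theorem~\ref{thm:disks}]
By \eqref{it:disks}, the iterates tend to infinity uniformly on $B(z_1,1)$, so this disk lies in $F(f)$. Its preimage contains $(-\infty,0]$, which therefore lies in a Fatou component $U$. Take $N$ so large that $M_f(r)>r$ for $r\ge R:=\sqrt{z_N}$. By \eqref{it:disks} and \eqref{it:roots},
\[
|f^{n+N}(0)|\ge z_{n+N}-1\ge\sqrt{z_{n+N}}\ge M_f^n(R)\quad\text{for all }n.
\]
So $U$ meets $A(f)$. By the results of \cite{RS12,BH99} quoted in the introduction, $U$ is a fast escaping wandering domain. The growth bound is \eqref{it:growth}.
\end{proof}

To keep the order finite, we replace $G$ by the Bernstein polynomials of a step function,
\[
P_m(w):=\sum_{j=m}^{2m-1}\binom{2m-1}{j}w^j(1-w)^{2m-1-j}.
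\]

\begin{lemma}\label{lem:P}
For all $m\ge1$ and $w\in\C$,
\[
P_m(w)+P_m(1-w)=1\quad\text{and}\quad|P_m(w)|\le\bigl(4|w|(1+|w|)\bigr)^m.
\]
\end{lemma}

\begin{proof}
The identity is the binomial expansion of $(w+(1-w))^{2m-1}$. The binomial coefficients add up to less than $4^m$, and each multiplies a term of modulus at most $|w|^m(1+|w|)^{m-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disks}]
The constants $C$ and $K$ below depend only on $\rho$, and $C$ may change from line to line. We take $z_1$ large in terms of $\rho$, and define
\[
m_k:=\lceil z_k^\rho/k^2\rceil,\qquad z_{k+1}:=2^{m_k}.
\]
Then, for every $k$,
\begin{equation}\label{eq:sizes}
z_k\ge z_1^{k^2},\qquad \frac{z_k^\rho}{\log z_k}\le m_k\le\frac{2z_k^\rho}{k^2},\qquad z_{k+1}\ge z_k^4.
\end{equation}
Indeed, the first inequality gives $k^2\le\log z_k$, and hence the bounds on $m_k$. These give the last inequality, which implies the first one for $k+1$.

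The entire function $h(z):=\cosh(4\sqrt z)/\cosh4$ satisfies $h(1)=1$ and $|h(z)|\le e^{4\sqrt{|z|}}$. Moreover $|h|\le\cosh(4/5)/\cosh4<1/20$ on $(-\infty,0]\cup\overline B(0,1/25)$. Set
\[
\chi_k(z):=P_{m_k}\bigl(h(z/z_k)\bigr).
\]

\begin{Claim}
For every $k\ge1$,
\begin{enumerate}[label=(\roman*)]
\item $|\chi_k|\le z_{k+1}^{-2}$ on $(-\infty,0]\cup\overline B(0,z_k/25)$;
\item $|1-\chi_k|\le z_1^{-z_k^\rho/2}$ on $B(z_k,1)$;
\item $1+2z_{k+1}|\chi_k(z)|\le\exp\bigl(C(1+|z|^\rho)/k^2\bigr)$ for all $z\in\C$.
\end{enumerate}
\end{Claim}

\begin{subproof}
We use Lemma~\ref{lem:P} and \eqref{eq:sizes} throughout. If $|w|\le1/20$, then $|P_m(w)|\le4^{-m}$, and this gives (i). On $B(z_k,1)$ we have $|1-h(z/z_k)|\le C/z_k$, so
\[
|1-\chi_k(z)|=\bigl|P_{m_k}\bigl(1-h(z/z_k)\bigr)\bigr|\le(C/z_k)^{m_k}\le z_k^{-m_k/2}\le z_1^{-k^2m_k/2},
\]
which gives (ii). For (iii), put $t:=|z|/z_k$. If $t\le1/25$, use (i) and $z_{k+1}\ge k^2$. If $t>1/25$, then, as $\rho\ge1/2$,
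\[
1+2z_{k+1}|\chi_k(z)|\le\bigl(48e^{8\sqrt t}\bigr)^{m_k}\le\exp(Cm_kt^\rho)\le\exp\bigl(2C|z|^\rho/k^2\bigr).\qedhere
\]
\end{subproof}

Define entire functions by
\[
f_0:=z_1,\qquad f_k:=f_{k-1}+(z_{k+1}-f_{k-1})\chi_k.
\]
Then $\max\{1,|f_k|\}\le\max\{1,|f_{k-1}|\}\,(1+2z_{k+1}|\chi_k|)$. By (iii) and the convergence of $\sum k^{-2}$,
\begin{equation}\label{eq:uniform}
|f_j(z)|\le z_1\exp\bigl(K(1+|z|^\rho)\bigr)\quad\text{for all }j\ge0,\ z\in\C.
\end{equation}
Since $\log z_{k+1}\ge(\log2)z_k^\rho/\log z_k$ and $z_k\ge z_1$ is large, this implies
\begin{equation}\label{eq:roots}
|f_j(z)|\le\sqrt{z_{k+1}}\quad\text{for all }j\ge0,\ |z|\le\sqrt{z_k}.
\end{equation}

Let $X_k:=(-\infty,0]\cup\overline B(0,\sqrt{z_k})$. By (i), we have $|f_k-f_{k-1}|\le2/z_{k+1}$ at every point of $X_k$ where $|f_{k-1}|\le z_{k+1}$. This condition holds on the disk by \eqref{eq:roots}. It holds on $(-\infty,0]$ by induction on $k$, because $\sum2/z_{k+1}<1/2$. The sets $X_k$ increase, so $f_k$ converges locally uniformly to an entire function $f$, and
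\begin{equation}\label{eq:tail}
|f-f_{k-1}|<1/2\quad\text{on }X_k.
\end{equation}
Properties \eqref{it:growth} and \eqref{it:roots} follow from \eqref{eq:uniform} and \eqref{eq:roots}, and the first half of \eqref{it:disks} is \eqref{eq:tail} with $k=1$. On $B(z_k,1)$, the bounds \eqref{eq:sizes}, \eqref{eq:uniform} and (ii) give
\[
|f_k-z_{k+1}|=|f_{k-1}-z_{k+1}|\,|1-\chi_k|\le z_1e^{Cz_k^\rho}\,z_1^{-z_k^\rho/2}<1/2,
\]
because $z_1$ is large. As $B(z_k,1)\subset X_{k+1}$, the second half of \eqref{it:disks} now follows from \eqref{eq:tail}.

Finally, $\rho(f)\le\rho$ by \eqref{it:growth}. The reverse inequality holds because $M_f(z_k)\ge z_{k+1}-1$ and $\log z_{k+1}\ge(\log2)z_k^\rho/\log z_k$.
\end{proof}

\begin{thebibliography}{BEFRS22}

\bibitem[Bak76]{Bak76}
I.~N. Baker, \emph{An entire function which has wandering domains}, J. Austral. Math. Soc. Ser.~A \textbf{22} (1976), 173--176.

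\bibitem[Bak81]{Bak81}
I.~N. Baker, \emph{The iteration of polynomials and transcendental entire functions}, J. Austral. Math. Soc. Ser.~A \textbf{30} (1981), 483--495.

\bibitem[BEFRS22]{BEFRS22}
A.~M. Benini, V.~Evdoridou, N.~Fagella, P.~J. Rippon and G.~M. Stallard, \emph{Classifying simply connected wandering domains}, Math. Ann. \textbf{383} (2022), 1127--1178.

\bibitem[Ber11]{Ber11}
W.~Bergweiler, \emph{An entire function with simply and multiply connected wandering domains}, Pure Appl. Math. Q. \textbf{7} (2011), 107--120.

\bibitem[BH99]{BH99}
W.~Bergweiler and A.~Hinkkanen, \emph{On semiconjugation of entire functions}, Math. Proc. Cambridge Philos. Soc. \textbf{126} (1999), 565--574.

\bibitem[EGP23]{EGP23}
V.~Evdoridou, A.~Gl\"ucksam and L.~Pardo-Sim\'on, \emph{Unbounded fast escaping wandering domains}, Adv. Math. \textbf{417} (2023), 108914; arXiv:2210.13350.

\bibitem[EL87]{EL87}
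A.~E. Eremenko and M.~Yu. Lyubich, \emph{Examples of entire functions with pathological dynamics}, J. London Math. Soc. (2) \textbf{36} (1987), 458--468.

\bibitem[GP25]{GP25}
A.~Gl\"ucksam and L.~Pardo-Sim\'on, \emph{Simply connected wandering domains of small order entire functions}, arXiv:2511.23343.

\bibitem[MRW25]{MRW25}
D.~Mart\'i-Pete, L.~Rempe and J.~Waterman, \emph{Eremenko's conjecture, wandering Lakes of Wada, and maverick points}, J. Amer. Math. Soc. (2025); arXiv:2108.10256.

\bibitem[RS12]{RS12}
P.~J. Rippon and G.~M. Stallard, \emph{Fast escaping points of entire functions}, Proc. London Math. Soc. (3) \textbf{105} (2012), 787--820.

\bibitem[Six12]{Six12}
D.~J. Sixsmith, \emph{Simply connected fast escaping Fatou components}, Pure Appl. Math. Q. \textbf{8} (2012); arXiv:1201.1926.

\bibitem[Sul85]{Sul85}
D.~Sullivan, \emph{Quasiconformal homeomorphisms and dynamics I. Solution of the Fatou--Julia problem on wandering domains}, Ann. of Math. (2) \textbf{122} (1985), 401--418.

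\bibitem[U\v{c}a26]{Uca26}
B.~U\v{c}akar, \emph{On the geometry of unbounded wandering domains}, arXiv:2606.23842.

\end{thebibliography}

\end{document}
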